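\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,times}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\p}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\diff}{\,{\rm d}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\begin{center}
{\Large \bf On the optimality of periodic dividend and capital injection strategies: a short pathwise proof}

\medskip
{\small Claude. Autonomous unpublished manuscript}
\end{center}

\begin{abstract}
Noba, P\'erez, Yamazaki and Yano solved the bail-out dividend problem for a spectrally negative L\'evy process when dividends are restricted to Poisson times. This paper gives a short proof of their theorem, with the same barrier. The capital needed up to an exponential horizon is a maximum of finitely many affine functions of the dividends. Evaluating a competing strategy at a maximizing index compares it directly with the barrier strategy. No It\^o formula, variational inequality, dynamic programming or regularity of the value function is needed.

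\smallskip
\noindent AMS 2020 Subject Classifications: 60G51, 93E20, 91G05
\end{abstract}

\section{Introduction}

The bail-out dividend problem asks how a company should pay dividends when its shareholders must cover every deficit at a cost of $\beta>1$ per unit. For a spectrally negative L\'evy surplus, Avram et al.\ \cite{APP} proved that reflection at two barriers is optimal. With dividends restricted to Poisson times, the problem was solved by P\'erez and Yamazaki \cite{PY1} in the spectrally positive case and by Noba et al.\ \cite{NPYY} in the spectrally negative case. The solution is a \emph{periodic-classical barrier strategy}: at each Poisson time the surplus is cut down to a level $b^*$, and capital is injected only as needed.

Our aim is a simpler proof of the main result of \cite{NPYY}, which is Theorem 5.1 there and Theorem \ref{main} here. We know of three earlier routes to it. The original proof computes the expected net present value (NPV) of barrier strategies from the identities of \cite{PY2}. It then establishes smoothness, applies the generator, bounds the slope separately for $b^*>0$ and $b^*=0$, and appeals to a verification lemma based on the Meyer--It\^o formula. Mata et al.\ \cite{MNP}, following Noba \cite{N21}, allow two-sided jumps. They differentiate the NPV by perturbing the initial capital and again verify variational inequalities. Recently Noba \cite{N26} treated general Markov additive processes without the Meyer--It\^o formula. That proof reduces the class of strategies, applies dynamic programming between dividend dates, and then characterizes the resulting barriers by hitting times.

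We instead compare two strategies path by path. Replace discounting by an independent exponential horizon $\zeta$. The least capital needed up to $\zeta$ is the largest deficit in $[0,\zeta]$. At the moment when the barrier strategy has its largest deficit, a competitor has the same deficit plus the extra dividends it has paid so far (Lemma \ref{pathwise}). Taking expectations shows that a barrier $b$ is optimal as soon as
\begin{equation}\label{quantile}
\p(M>b)\le 1/\beta\le \p(M\ge b),
\end{equation}
where $M$ is the largest fall of the uncontrolled surplus before $\zeta$, measured from time zero or from a Poisson time. The NPV is never computed or differentiated, and the argument is the same for $b^*=0$ and $b^*>0$, and for bounded and unbounded variation. Scale functions serve only to check that the barrier of \cite{NPYY}, which is defined through them, satisfies \eqref{quantile}. Besides the strong Markov property we use just the textbook facts \eqref{moment} and \eqref{resolvent}, and no result of the papers above.

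Several ingredients have precedents. Condition \eqref{quantile} is a rewriting of first passage conditions found in \cite[Remark 4.1]{NPYY} and, with both strict and weak passage times, in \cite[Section 3]{N26}. The law of $M$ is contained in \cite{PY2}; we rederive it in a few lines. Replacing the Bellman equation by first-order conditions is a familiar method in concave singular control (see Bank and Riedel \cite{BR}), and Lemma \ref{pathwise} is the elementary subgradient inequality for a maximum. The link between marginal values in reflected control problems and absorption at zero goes back to Karatzas and Shreve \cite{KS}; see Ferrari and Schuhmann \cite{FS} for dividends. Our contribution is the direct verification in Section \ref{sec_ver}, which we have not seen applied to this problem.

Section \ref{sec_pre} states the problem. Section \ref{sec_bar} constructs the barrier strategies and recalls the scale functions. Section \ref{sec_sel} shows that $b^*$ satisfies \eqref{quantile}, and Section \ref{sec_ver} proves optimality.

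\section{Preliminaries}\label{sec_pre}

\subsection{Spectrally negative L\'evy processes}

Let $X$ be a L\'evy process without positive jumps that is not the negative of a subordinator. Under $\p_x$ it starts at $x$, and $\p:=\p_0$. Its Laplace exponent is $\psi(\theta):=\log\E[e^{\theta X(1)}]$, $\theta\ge0$. As in \cite{NPYY}, we assume $\psi'(0+)>-\infty$, that is, $\E|X(1)|<\infty$.

Put $S(t):=\sup_{s\le t}|X(s)-X(0)|$. For any L\'evy process, $\E|X(1)|<\infty$ implies $C:=\E[S(1)]<\infty$ \cite[Theorem 25.18]{Sato}. Splitting $[0,t]$ into unit intervals gives
\begin{equation}\label{moment}
\E_x[S(t)]\le C(1+t),\qquad t\ge0.
\end{equation}

\subsection{The Poissonian dividend problem with capital injection}

Fix $q,r>0$ and $\beta>1$. Let $N^r$ be a Poisson process of rate $r$, independent of $X$. Its arrival times $T(1)<T(2)<\cdots$ are the \emph{decision times}, and $T(0):=0$. Almost surely $X$ is continuous at every $T(i)$, and we work on this event. Let $(\F(t);t\ge0)$ be the filtration generated by $(X,N^r)$.

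A strategy $\pi=(L^\pi,R^\pi)$ consists of cumulative dividends and cumulative injections. The dividends have the form
\[
L^\pi(t)=\sum_{i\ge1:\,T(i)\le t}\ell^\pi_i,\qquad \ell^\pi_i=\nu^\pi(T(i)),
\]
for a nonnegative adapted c\`agl\`ad process $\nu^\pi$. Thus $\ell_i^\pi\ge0$ is $\F(T(i))$-measurable. The process $R^\pi$ is adapted, nondecreasing and right-continuous, with $R^\pi(0-)=0$. Given $x\ge0$, we call $\pi$ admissible, and write $\pi\in\mathcal A$, if $U^\pi:=X-L^\pi+R^\pi$ is a.s.\ nonnegative at all times and $\E_x[\int_{[0,\infty)}e^{-qt}\diff R^\pi(t)]<\infty$. The expected NPV and the value function are
\[
v_\pi(x):=\E_x\Big[\int_{[0,\infty)}e^{-qt}\diff L^\pi(t)-\beta\int_{[0,\infty)}e^{-qt}\diff R^\pi(t)\Big],\qquad v(x):=\sup_{\pi\in\mathcal A}v_\pi(x).
\]

Let $\zeta$ be exponential with rate $q$ and independent of $(X,N^r)$, and let $N:=N^r(\zeta)$. Since $e^{-qt}=\p(\zeta\ge t)$, Fubini's theorem turns the integrability condition into $\E_x[R^\pi(\zeta)]<\infty$ and gives
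\begin{equation}\label{npv}
v_\pi(x)=\E_x[L^\pi(\zeta)-\beta R^\pi(\zeta)],\qquad \pi\in\mathcal A.
\end{equation}
Here $L^\pi(\zeta)$ is integrable as well, by \eqref{moment} and the bound $L^\pi(\zeta)\le x+S(\zeta)+R^\pi(\zeta)$.

\section{Periodic-classical barrier strategies}\label{sec_bar}

For $b\ge0$, the periodic-classical barrier strategy $\bar\pi^{0,b}=(L^b,R^b)$ and its surplus $U^b=X-L^b+R^b$ are determined, successively on the periods $[T(i),T(i+1))$, by
\begin{equation}\label{barrier}
\ell^b_i=\big(U^b(T(i)-)-b\big)^+,\qquad R^b(t)=\sup_{0\le s\le t}\big(L^b(s)-X(s)\big)^+ .
\end{equation}
We write $v_b$ for its expected NPV. Because $\ell_i^b\le U^b(T(i)-)$, the process $R^b$ does not jump at $T(i)$, and $U^b(T(i))=U^b(T(i)-)\wedge b$. In particular, for $i\ge1$,
\begin{equation}\label{slack}
\text{either}\quad U^b(T(i))=b,\qquad\text{or}\quad U^b(T(i))<b\ \text{ and }\ \ell^b_i=0.
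\end{equation}

\begin{lemma}\label{admissible}
For every $b\ge0$, the strategy $\bar\pi^{0,b}$ is admissible.
\end{lemma}
\begin{proof}
Take $\nu(t)=(U^b(t-)-b)^+$, and note that $U^b\ge0$ by \eqref{barrier}. Each of the $N+1$ periods meeting $[0,\zeta]$ begins with a nonnegative surplus, so at most $2S(\zeta)$ is injected in it up to time $\zeta$. By independence and \eqref{moment}, $\E_x[R^b(\zeta)]\le 2C\,\E[(1+r\zeta)(1+\zeta)]<\infty$.
\end{proof}

\subsection{The lowest surplus after a decision time}

For $0\le i\le N$, let
\begin{equation}\label{defI}
I_i:=R^b(T(i))+\inf_{T(i)\le t\le\zeta}\big(X(t)-L^b(t)\big).
\end{equation}
This is the lowest level of the surplus on $[T(i),\zeta]$ when the injections after $T(i)$ are left out. Also define
\[
M:=\sup\{X(T(i))-X(t):\ i\ge0,\ T(i)\le t\le\zeta\}.
\]
We have $0\le M\le 2S(\zeta)<\infty$, and the law of $M$ depends on neither $x$ nor $b$.

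\begin{lemma}\label{lowest}
Fix $b\ge0$.
\begin{enumerate}
\item[(i)] Given $\F(T(i))$ and the event $\{i\le N\}$, the law of $I_i$ is that of $I_0$ under $\p_y$ with $y=U^b(T(i))$.
\item[(ii)] The probabilities $\p_x(I_0<0)$ and $\p_x(I_0\le0)$ are nonincreasing in $x\ge0$. At $x=b$ they equal $\p(M>b)$ and $\p(M\ge b)$, respectively.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) By \eqref{barrier}, the increments of $(L^b,R^b)$ after $T(i)$ form the barrier strategy for the path $U^b(T(i))+X(T(i)+\cdot)-X(T(i))$ and the shifted decision times. The variable $I_i$ is $I_0$ computed for these data and the horizon $\zeta-T(i)$. Now apply the strong Markov property of $(X,N^r)$ and the lack of memory of $\zeta$.

(ii) With $\min\varnothing=\infty$, the process
\[
Y(t):=X(t)\wedge\min_{i\ge1:\,T(i)\le t}\big(b+X(t)-X(T(i))\big)
\]
moves like $X$ between decision times, and $Y(T(i))=Y(T(i)-)\wedge b$. The process $X-L^b$ follows the same rule as long as $R^b=0$, that is, as long as it has not been negative. Hence $I_0$ and $\inf_{t\le\zeta}Y(t)$ are either equal or both negative. For fixed increments of $X$, this infimum is nondecreasing in $X(0)$, and it equals $b-M$ when $X(0)=b$.
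\end{proof}

\subsection{Scale functions}

The following facts are used only in Section \ref{sec_sel}. For $p>0$, let $\Phi(p)$ be the positive root of $\psi=p$. The scale function $W^{(p)}$ vanishes on $(-\infty,0)$, is nonnegative, continuous and strictly increasing on $[0,\infty)$, and satisfies
\begin{equation}\label{laplace}
\int_0^\infty e^{-\theta y}W^{(p)}(y)\diff y=\frac1{\psi(\theta)-p},\qquad\theta>\Phi(p).
\end{equation}
Let $\tau:=\inf\{t>0:X(t)<0\}$. For $x\ge0$ and bounded measurable $k$, the resolvent of $X$ killed at $\tau$ is given by \cite[Corollary 8.8]{Kyp}:
\begin{equation}\label{resolvent}
\E_x\Big[\int_0^\tau e^{-pt}k(X(t))\diff t\Big]=\int_0^\infty\big(e^{-\Phi(p)y}W^{(p)}(x)-W^{(p)}(x-y)\big)k(y)\diff y .
\end{equation}

We abbreviate $W:=W^{(q)}$, $\widetilde W:=W^{(q+r)}$ and $\varphi:=\Phi(q+r)$, and write $*$ for convolution on $[0,\infty)$. From \eqref{laplace},
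\begin{equation}\label{conv}
\widetilde W-rW*\widetilde W=W,\qquad r\int_0^\infty e^{-\varphi y}W(y)\diff y=1 .
\end{equation}
Finally, for $x\ge0$ put
\[
Z(x):=1+q\int_0^xW(y)\diff y,\qquad Z(x,\varphi):=e^{\varphi x}\Big(1-r\int_0^xe^{-\varphi y}W(y)\diff y\Big)>0 .
\]

\section{Selection of the barrier $b^*$}\label{sec_sel}

The barrier of \cite[Section 4]{NPYY} is
\begin{equation}\label{bstar}
b^*:=\inf\{b\ge0:g(b)\le0\},\qquad
g(b):=\Big(1-\frac{rW(b)}{\varphi Z(b,\varphi)}\Big)\big(\beta Z(b)-1\big)-\frac{\beta q}{\varphi}W(b).
\end{equation}

\begin{lemma}\label{sign}
For each $b\ge0$, $g(b)$ is a positive multiple of $\beta\,\p(M>b)-1$. Consequently $b^*$ is finite and satisfies \eqref{quantile}.
\end{lemma}
\begin{proof}
Fix $b\ge0$ and set
\[
f(x):=\p_x(I_0\ge0),\qquad k(y):=q+rf(y\wedge b),\qquad K:=\int_0^\infty e^{-\varphi y}k(y)\diff y\in(0,\infty).
\]
We have $I_0\ge0$ exactly when $X$ stays nonnegative up to $\zeta\wedge T(1)$ and, if $T(1)\le\zeta$, also $I_1\ge0$. By Lemma \ref{lowest}(i) and then \eqref{resolvent},
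\[
f(x)=\E_x\Big[\int_0^\tau e^{-(q+r)t}k(X(t))\diff t\Big]=K\widetilde W(x)-(\widetilde W*k)(x),\qquad x\ge0 .
\]
With \eqref{conv} this gives $f-rW*f=KW-W*k$. Since $k=q+rf$ on $[0,b]$, we obtain
\begin{equation}\label{f}
f=KW-(Z-1)\quad\text{on }[0,b].
\end{equation}
Insert \eqref{f} into the definition of $K$. With $A:=1-r\int_0^be^{-\varphi y}W(y)\diff y=e^{-\varphi b}Z(b,\varphi)$,
\begin{align*}
K&=\frac q\varphi+Kr\int_0^\infty e^{-\varphi y}W(y\wedge b)\diff y-r\int_0^\infty e^{-\varphi y}\big(Z(y\wedge b)-1\big)\diff y\\
&=\frac q\varphi+K\Big(1-A+\frac r\varphi e^{-\varphi b}W(b)\Big)-\frac q\varphi(1-A).
\end{align*}
Cancelling $K$ and dividing by $KA$ shows that the first factor in $g(b)$ equals $q/(\varphi K)$. Therefore, by \eqref{f} and Lemma \ref{lowest}(ii),
\[
g(b)=\frac{q}{\varphi K}\Big(\beta\big(Z(b)-KW(b)\big)-1\Big)=\frac{q}{\varphi K}\big(\beta\,\p(M>b)-1\big).
\]
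Thus $b^*=\inf\{b\ge0:\p(M>b)\le1/\beta\}$. This is the smallest $(1-1/\beta)$-quantile of the finite nonnegative variable $M$, so it is finite and satisfies \eqref{quantile}.
\end{proof}

\section{Verification of optimality}\label{sec_ver}

\begin{theorem}[Noba, P\'erez, Yamazaki and Yano \cite{NPYY}]\label{main}
With $b^*$ as in \eqref{bstar}, $\bar\pi^{0,b^*}$ is an optimal strategy, and $v(x)=v_{b^*}(x)$ for all $x\ge0$.
\end{theorem}

The proof rests on the following pathwise inequalities.

\begin{lemma}\label{pathwise}
Let $b\ge0$, $\pi\in\mathcal A$ and $\delta_i:=\ell^\pi_i-\ell^b_i$. Then, almost surely,
\[
R^\pi(\zeta)-R^b(\zeta)\ge\sum_{i=1}^N\delta_i\one_{\{I_i<0\}}
\qquad\text{and}\qquad
R^\pi(\zeta)-R^b(\zeta)\ge\sum_{i=1}^N\delta_i\one_{\{I_i\le0\}} .
\]
\end{lemma}
\begin{proof}
For $0\le j\le N$, let $a_j$ be the supremum of $L^b-X$ over $[T(j),T(j+1))\cap[0,\zeta]$, except that $a_0$ is replaced by its positive part. On this interval $L^\pi-L^b=\delta_1+\dots+\delta_j$. Admissibility gives $R^\pi(\zeta)\ge R^\pi(t)\ge(L^\pi(t)-X(t))^+$ for $t\le\zeta$, and hence
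\begin{equation}\label{affine}
R^\pi(\zeta)\ge a_j+\sum_{i=1}^j\delta_i,\qquad 0\le j\le N .
\end{equation}
On the other hand, by \eqref{barrier}, \eqref{defI} and the continuity of $R^b$ at $T(i)$,
\[
R^b(\zeta)=\max_{0\le j\le N}a_j,\qquad I_i=\max_{0\le j<i}a_j-\max_{i\le j\le N}a_j\quad(1\le i\le N).
\]
If $j$ is the first index maximizing $a_j$, then $i\le j$ is equivalent to $I_i<0$. If $j$ is the last such index, then $i\le j$ is equivalent to $I_i\le0$. These two choices of $j$ in \eqref{affine} give the two claims.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $b\ge0$ be any number satisfying \eqref{quantile}; by Lemma \ref{sign}, $b^*$ is one. By Lemma \ref{lowest}(ii) we can choose $\lambda\in[0,1]$ such that the nonincreasing function
\[
h(y):=(1-\lambda)\,\p_y(I_0<0)+\lambda\,\p_y(I_0\le0),\qquad y\ge0,
\]
satisfies $\beta h(b)=1$. Put $w_i:=(1-\lambda)\one_{\{I_i<0\}}+\lambda\one_{\{I_i\le0\}}$.

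Let $x\ge0$ and $\pi\in\mathcal A$, and recall that $\bar\pi^{0,b}\in\mathcal A$ by Lemma \ref{admissible}. Average the two inequalities of Lemma \ref{pathwise} with weights $1-\lambda$ and $\lambda$. Together with \eqref{npv}, this yields
\[
v_\pi(x)-v_b(x)\le\E_x\Big[\sum_{i=1}^N(1-\beta w_i)\,\delta_i\Big]
=\E_x\Big[\sum_{i=1}^N\Big(1-\beta h\big(U^b(T(i))\big)\Big)\delta_i\Big].
\]
The equality holds term by term by Lemma \ref{lowest}(i), because $\delta_i$ is $\F(T(i))$-measurable. Sum and expectation may be interchanged because $\sum_{i\le N}|\delta_i|\le L^\pi(\zeta)+L^b(\zeta)$ is integrable.

By \eqref{slack}, no term of the last sum is positive. Indeed, if $U^b(T(i))=b$, its first factor is zero. Otherwise $U^b(T(i))<b$, so the first factor is at most zero, while $\delta_i=\ell^\pi_i\ge0$. Hence $v_\pi(x)\le v_b(x)$.
\end{proof}

\begin{remark}
The absence of positive jumps was used only in Lemma \ref{sign}, to match the barrier with formula \eqref{bstar}. The rest of the proof shows that, for \emph{every} L\'evy process with $\E|X(1)|<\infty$, the strategy $\bar\pi^{0,b}$ is optimal whenever $b$ satisfies \eqref{quantile}, and such a $b$ always exists. It therefore also gives the optimality of a periodic-classical barrier strategy in the two-sided model of \cite{MNP}. The smoothness assumption made there and the exclusion of driftless compound Poisson processes are not needed. Optimality in this generality is already contained in \cite{N26}.
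\end{remark}

\end{document}
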